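\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\def\ni{\noindent}
\def\ul{\underline}
\def\req#1{(\ref{#1})}
\def\tr{{\rm tr}\,}
\def\pa{\partial}

\begin{document}

\begin{center}
{\Large\bf Infrared Fixed Points of the Conformal Sector\\[2mm]
in $D=6$ Quantum Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

\ni{\bf Abstract.}
We renormalize the anomaly-induced theory of the conformal factor in $D=6$,
keeping all its interactions. The one-loop beta functions of the three
dimensionless and four dimensionful couplings are found in closed form. An open
set of dimensionless couplings flows in the infrared to the free
$\sigma\Box^3\sigma$ theory, and for a large anomaly coefficient higher loops do
not change this. On that set, the truncation assumed by Odintsov and Romeo is
therefore justified. The one-loop flow also has exactly two isolated interacting
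fixed points. For the sign of the anomaly given by ordinary matter, the running
cosmological constant in Planck units tends to zero if four-derivative terms are
absent, and generically to a universal nonzero number if they are present.

\vspace{0.8cm}

\ni{\large\bf 1. Introduction.}
The conformal anomaly supplies an action for the conformal factor of the metric
\cite{P,R}. Antoniadis and Mottola \cite{AM} proposed this action as a
description of $D=4$ quantum gravity at large distances. Their model has a single
dimensionless interaction. For one sign of its coupling it dies out in the
infrared, and a superrenormalizable theory remains. The renormalization of such
four-derivative scalars is now known to three loops, and in a special case to six
\cite{ABHT}.

Odintsov and Romeo \cite{OR} extended the model to $D=6$. They assumed that the
dimensionless interactions again vanish at an infrared stable point, and left the
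verification open. Since then the $D=6$ anomaly has been computed \cite{BFT} and
integrated \cite{H,FS}, and the possible terms in the action have been classified
\cite{E}. The free theory with an exponential potential has been developed as a
higher-dimensional Liouville theory \cite{LO,DHKS}, with the dimensionless
interactions again absent. Knorr \cite{K} has obtained the one-loop beta functions
of general cubic gravity in $D=6$, gravitons included. That action has no
anomaly-induced term, so the free theory of \cite{OR} lies outside its space of
couplings. As far as we know, the assumption of \cite{OR} has not been tested.

Is the free theory the infrared limit of the complete conformal sector? We show
that it is for an open set of couplings, though not for all small couplings. We
also find all the other one-loop fixed points, and reconsider the two conclusions
of \cite{OR}, on the anomalous scaling dimension and on the cosmological constant.
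As in \cite{AM,OR}, spin-2 modes are frozen and the treatment is perturbative.

\bigskip

\ni{\large\bf 2. Six-dimensional theory.}
We take the Euclidean metric $g_{\mu\nu}=e^{2\sigma}\delta_{\mu\nu}$ and the weight
$e^{-S}$. The flat Laplacian is $\Box$ and the covariant one is $\Delta$. The
curvature is determined by the Schouten tensor,
\begin{equation}
P_{\mu\nu}=-\pa_\mu\pa_\nu\sigma+\pa_\mu\sigma\pa_\nu\sigma
-\tfrac12\delta_{\mu\nu}(\pa\sigma)^2,\qquad
J=\tr P=\frac{R}{10},\qquad R_{\mu\nu}=4P_{\mu\nu}+Jg_{\mu\nu}.
\end{equation}
We shall use
\begin{equation}
\begin{aligned}
s_2&=\tfrac12(J^2-\tr P^2), & s_3&=\tfrac16(J^3-3J\,\tr P^2+2\,\tr P^3),\\
T_1&=Jg-P, & T_2&=s_2g-JP+P^2 .
\end{aligned}
\end{equation}
On a conformally flat space $\nabla_\rho P_{\mu\nu}$ is totally symmetric, $T_1$ and
$T_2$ are divergence-free \cite{V}, and $s_3$ is proportional to the Euler density.
Commuting derivatives gives $\Delta P=\nabla\nabla J+6P^2-g\,\tr P^2$. If $\simeq$
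denotes equality up to total derivatives, including $s_3$, then
\begin{equation}
\tr P^3\simeq J^3-3Js_2,\qquad
(\nabla P)^2\simeq(\nabla J)^2-5J^3+16Js_2 .
\label{ids}
\end{equation}
Three six-derivative invariants are left, namely $(\nabla J)^2$, $J^3$ and $Js_2$
\cite{E}.

The Euler anomaly is integrated by the Wess--Zumino action, defined by
$\delta S_{\rm WZ}/\delta\sigma=\sqrt g\,s_3$. Eqs.~(3.11) and (3.12) of \cite{E}
relate it to the free action. In our notation,
\begin{equation}
S_0\equiv\frac12\int d^6x\,(\pa\Box\sigma)^2
=48S_{\rm WZ}+\int d^6x\sqrt g\left[\tfrac12(\nabla J)^2-J^3+8Js_2\right].
\label{S0}
\end{equation}
The general action with a sixth-order kinetic term and at most six derivatives can
thus be written as
\begin{equation}
\begin{aligned}
(4\pi)^3S={}&K\left\{S_0+zS_{\rm WZ}
+\int d^6x\sqrt g\left[\frac{a+c}{6}J^3-\frac c2Js_2\right]\right\}\\
&+\int d^6x\sqrt g\left[f_1J^2+f_2s_2+\gamma J+\lambda\right].
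\end{aligned}
\label{S}
\end{equation}
By \req{S0}, the first line equals
\begin{equation}
48A\,S_{\rm WZ}+K\int d^6x\sqrt g\left[\frac12(\nabla J)^2+\frac{a+c-6}{6}J^3
+\frac{16-c}{2}Js_2\right],\qquad A=K\Big(1+\frac z{48}\Big).
\label{Scov}
\end{equation}
So $A$ is the anomaly coefficient, and $(a,c,z)$ are the dimensionless couplings.
The model of \cite{OR} has $a=c=z=0$ and $f_1=f_2=0$.

On a sphere $48\int\sqrt g\,s_3=2(4\pi)^3$, so the matter effective action depends
on the radius $L$ as $2A\ln L$. A conformal scalar contributes $-\frac1{756}\ln L$
\cite{CD}, and fermions and two-forms have an Euler anomaly of the same sign
\cite{BFT}. Ordinary matter therefore gives $A<0$. We allow both signs, and take
$A\ne0$ unless stated otherwise.

\bigskip

\ni{\large\bf 3. Conformal factor dynamics.}
The action \req{S} has derivative vertices with up to six legs. We treat them all
at once by computing the divergence of the fluctuation determinant on an arbitrary
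background $\sigma$.

\medskip

\ni\ul{Second variation.}
Under $\sigma\to\sigma+u$,
\begin{equation}
P_{\mu\nu}\to P_{\mu\nu}-\nabla_\mu\nabla_\nu u+u_\mu u_\nu
-\tfrac12g_{\mu\nu}(\nabla u)^2,\qquad u_\mu=\pa_\mu u .
\end{equation}
Let $\delta^2$ be the second derivative along $u$, and write $\int_g$ for
$\int d^6x\sqrt g$. The dimensionless terms give
\begin{equation}
\begin{aligned}
\delta^2S_{\rm WZ}&=\int_g T_2^{\mu\nu}u_\mu u_\nu,\qquad\qquad
\delta^2\!\int_gJ^3=\int_g\left[6J(\Delta u)^2-12J^2(\nabla u)^2\right],\\
\delta^2\!\int_gJs_2&=\int_g\Big\{2\Delta u\,T_1^{\mu\nu}\nabla_\mu\nabla_\nu u
+J\left[(\Delta u)^2-(\nabla\nabla u)^2\right]\\
&\qquad\qquad-(4s_2+3J^2)(\nabla u)^2-2JP^{\mu\nu}u_\mu u_\nu\Big\}.
\end{aligned}
\end{equation}
The last expression is simplified by partial integration, using
\[
\int_gJ\left[(\Delta u)^2-(\nabla\nabla u)^2\right]
=\int_g\left(\nabla^\mu\nabla^\nu J-g^{\mu\nu}\Delta J+JR^{\mu\nu}\right)u_\mu u_\nu .
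\]
The dimensionful terms give
\begin{equation}
\begin{aligned}
\delta^2\!\int_gJ^2&=\int_g\left[2(\Delta u)^2+4(J^2-\Delta J)u^2\right], &
\delta^2\!\int_gs_2&=\int_g\left[2T_1^{\mu\nu}u_\mu u_\nu+4s_2u^2\right],\\
\delta^2\!\int_gJ&=\int_g\left[4(\nabla u)^2+16Ju^2\right], &
\delta^2\!\int_g1&=\int_g36u^2 .
\end{aligned}
\end{equation}
Altogether,
\begin{equation}
\frac{(4\pi)^3}{K}\,\delta^2S=\int d^6x\,(\pa\Box u)^2
+\int_g\left[W^{\mu\nu}\nabla_\mu\nabla_\nu u\,\Delta u
+V^{\mu\nu}u_\mu u_\nu+Mu^2\right],
\label{H}
\end{equation}
where
\begin{equation}
\begin{aligned}
W&=aJg+cP+2f_1g/K,\\
V&=-\tfrac c2(\nabla\nabla J-g\Delta J)+\left[2cs_2-(2a+c)J^2\right]g-cJP+zT_2
+(2f_2T_1+4\gamma g)/K,\\
M&=\left[36\lambda+16\gamma J+4f_1(J^2-\Delta J)+4f_2s_2\right]/K .
\end{aligned}
\label{WVM}
\end{equation}

\medskip

\ni\ul{Regularization and one-loop divergence.}
Let $H$ be the operator of the quadratic form \req{H}, for the moment with
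arbitrary $W,V,M$. We discard power divergences and define $b$ by
\begin{equation}
\tfrac12{\rm Tr}\ln H\,\Big|_{\rm div}=\frac{\ln\Lambda}{2(4\pi)^3}\int_g b,
\qquad\mbox{so that}\qquad
(4\pi)^3\frac{dS}{dt}=-\frac12\int_g b,\quad t=\ln\mu .
\label{RG}
\end{equation}
For fourth-order operators in $D=6$ the analogous coefficient is given in
\cite{CT}. We derive the sixth-order one needed here directly.

Take first $\sigma=0$, and call the coefficients $w,v,m$. Put $\theta=\tr w$ and
$w(k)=w_{\mu\nu}k_\mu k_\nu$. The propagator is $1/k^6$, and the vertex between the
momenta $k^\pm=k\pm p/2$ is
\[
\tfrac12\left[w(k^+)(k^-)^2+w(k^-)(k^+)^2\right]+v_{\mu\nu}k^+_\mu k^-_\nu+m .
\]
We use $\int d^6k\,(2\pi)^{-6}k^{-6}=(4\pi)^{-3}\ln\Lambda$. The average
$\langle\cdots\rangle$ of four or six components of the unit vector $n$ is the sum
over pairings divided by $48$ or $480$, respectively. Only graphs with at most three
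vertices diverge, and
\begin{equation}
b=m-\langle w(n)v(n)\rangle-\tfrac14(I_1+I_2)+\tfrac13\langle w(n)^3\rangle .
\end{equation}
Here $I_1$ and $I_2$ are the $O(p^2)$ parts of the square term and of the cross
term in the $ww$ bubble. Total $k$-derivatives do not contribute to the logarithm,
so
\begin{equation}
\begin{aligned}
I_1&=\left\langle|w(n)|^2\left(4(n\cdot p)^2-p^2\right)\right\rangle
=\tfrac1{480}\left[-6\theta^2p^2-12p^2\tr w^2+16\theta w(p)+32|wp|^2\right],\\
I_2&=-\tfrac12\Big\langle\Big|p\cdot\pa_k\frac{w(k)}{k^4}\Big|^2_{k=n}\Big\rangle
=\tfrac1{480}\left[-8\theta^2p^2-16p^2\tr w^2+48\theta w(p)-64|wp|^2\right].
\end{aligned}
\end{equation}
This gives the first two lines of the following formula, in which $\Theta=\tr W$:
\begin{equation}
\begin{aligned}
960\,b\simeq{}&960M-20\left(\Theta\,\tr V+2\,\tr WV\right)
+\tfrac23\left(\Theta^3+6\Theta\,\tr W^2+8\,\tr W^3\right)\\
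&+7(\nabla\Theta)^2+14(\nabla W)^2-32\nabla_\mu\Theta\,\nabla_\nu W^{\mu\nu}
+16(\nabla_\nu W^{\mu\nu})^2\\
&+48J\Theta^2+68J\,\tr W^2-72\,\Theta\,\tr PW-104\,\tr PW^2 .
\end{aligned}
\label{master}
\end{equation}

We now derive the third line. The first term of \req{H} is the quadratic form of
the conformally covariant sixth-order operator \cite{GJMS}. Hence $H$ and $b$ are
covariant. We can also write \req{H} in flat variables. Then $w$ and $v$ are linear
in $W$ and $V$, and $m=e^{6\sigma}M$. Apart from $m$, the flat result is at least
quadratic in the coefficients. By dimensional analysis, the only missing terms are
therefore the four contractions of $PWW$, and these are fixed at first order in
$\sigma$.

At that order $w_{\mu\nu}=W_{\mu\nu}$, and the connection adds to \req{H} the term
$X_{\mu\nu,\rho}\,\pa_\mu\pa_\nu u\,\pa_\rho u$, with
\[
X_{\mu\nu,\rho}=4w_{\mu\nu}\pa_\rho\sigma
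+\delta_{\mu\nu}\left(\theta\,\pa_\rho\sigma-2w_{\rho\kappa}\pa_\kappa\sigma\right).
\]
After partial integration it is the shift
$\delta v_{\nu\rho}=\frac12\pa_\mu(X_{\nu\rho,\mu}-X_{\mu\nu,\rho}-X_{\mu\rho,\nu})$.
We insert it in the first line of \req{master}, and compare with the connection
terms of the second line. Both are $\pa_\rho\sigma$ times a combination of six
vectors, with the coefficients
\[
\begin{array}{l|cccccc}
&\theta\pa_\rho\theta&w_{\mu\nu}\pa_\rho w_{\mu\nu}&\theta\pa_\mu w_{\mu\rho}
&w_{\mu\rho}\pa_\mu\theta&w_{\nu\rho}\pa_\mu w_{\mu\nu}&w_{\mu\nu}\pa_\mu w_{\nu\rho}\\
\hline
\delta v&100&80&-40&-200&80&-160\\
\mbox{second line}&4&-56&32&-128&184&-56
\end{array}
\]
The difference of the two rows is
\[
\pa_\rho\sigma\,\pa_\mu\left[\delta_{\mu\rho}(48\theta^2+68\,\tr w^2)
-72\,\theta w_{\mu\rho}-104(w^2)_{\mu\rho}\right].
\]
Covariance requires it to take this divergence form, which checks the calculation.
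One more partial integration, with $-\pa_\mu\pa_\rho\sigma=P_{\mu\rho}$ at this
order, gives the third line of \req{master}.

\medskip

\ni\ul{Results for the counterterms.}
We substitute \req{WVM} into \req{master}, first without the dimensionful
couplings. The traces needed are
\[
\begin{gathered}
\Theta=(6a+c)J,\qquad \nabla_\nu W^{\mu\nu}=(a+c)\nabla^\mu J,\qquad
\tr PW=(a+c)J^2-2cs_2,\\
\tr W^2=(6a^2+2ac+c^2)J^2-2c^2s_2,\qquad
\tr PW^2\simeq(a+c)^2J^3-(4ac+3c^2)Js_2,\\
\tr W^3\simeq(6a^3+3a^2c+3ac^2+c^3)J^3-(6ac^2+3c^3)Js_2,\\
\tr V=\tfrac52c\,\Delta J-(12a+7c)J^2+(12c+4z)s_2,\qquad
\tr PV\simeq-2(a+c)J^3+4cJs_2 .
\end{gathered}
\]
With the help of \req{ids}, the contributions to $960\,b$ are
{\small
\[
\begin{array}{l|c|c|c}
&(\nabla J)^2&J^3&Js_2\\ \hline
WV&400ac+50c^2&1920a^2+1440ac+220c^2&-1920ac-400c^2-80z(8a+c)\\
(\nabla W)^2&160a^2-80ac+5c^2&-70c^2&224c^2\\
PWW&0&1600a^2-60c^2&1280ac+320c^2\\
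W^3&0&320a^3+160a^2c+60ac^2+10c^3&-80ac^2-24c^3
\end{array}
\]}%
Their sum is $B_1(\nabla J)^2+B_2J^3+B_3Js_2$, where
\begin{equation}
\begin{aligned}
B_1&=160a^2+320ac+55c^2,\\
B_2&=3520a^2+1440ac+90c^2+320a^3+160a^2c+60ac^2+10c^3,\\
B_3&=-640ac+144c^2-80z(8a+c)-80ac^2-24c^3 .
\end{aligned}
\label{B}
\end{equation}
The dimensionful couplings add $960M$ and the following terms, in which each of
$f_1,f_2,\gamma$ is to be divided by $K$:
\begin{equation}
\begin{aligned}
WV:\quad&-640(6a+c)\gamma J-40f_2\left[5(8a+c)J^2+4cs_2\right]\\
&-320f_1\left[(12c+4z)s_2-(12a+7c)J^2+10f_2J+24\gamma\right],\\
PWW:\quad&f_1\left(6400aJ^2+2560cs_2\right)+6400f_1^2J,\\
W^3:\quad&40f_1\left[(48a^2+16ac+3c^2)J^2-4c^2s_2\right]
+640(6a+c)f_1^2J+2560f_1^3 .
\end{aligned}
\end{equation}

\medskip

\ni\ul{Beta functions.}
All counterterms are covariant, so $A$ does not run. Comparison of \req{RG} with
\req{Scov} gives $\dot K=-B_1/960$, where the dot means $d/dt$, and
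\begin{equation}
\begin{aligned}
960K\,\dot a&=(a+10)B_1-3B_2-B_3,\\
960K\,\dot c&=(c-16)B_1+B_3,\\
960K\,\dot z&=(z+48)B_1 .
\end{aligned}
\label{beta}
\end{equation}
For the dimensionful couplings, leaving out their canonical scaling, we get
\begin{equation}
\begin{aligned}
K\dot f_1&=-\Big(2+\frac{16a}3+\frac{7c}6+a^2+\frac{ac}3+\frac{c^2}{16}\Big)f_1
+\frac5{48}(8a+c)f_2,\\
K\dot f_2&=\Big(\frac{2(c+z)}3+\frac{c^2}{12}\Big)f_1-\Big(2-\frac c{12}\Big)f_2,\\
K\dot\gamma&=-\Big(8-\frac{6a+c}3\Big)\gamma+\frac{5f_1f_2-(10+6a+c)f_1^2}{3K},\\
K\dot\lambda&=-18\lambda+\frac{4f_1\gamma}{K}-\frac{4f_1^3}{3K^2}.
\end{aligned}
\label{betarel}
\end{equation}
These are the complete one-loop equations. The loop parameter is $1/K$, and
$a,c,z$ need not be small.

There is an independent test of \req{B}. It adapts the $D=4$ map between the
conformal sector of $R^2$ gravity and the $O(2)$ quartic model \cite{ABHT}. At
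$c=16$, $z=-48$, where $A=0$, the first line of \req{S} becomes
\[
K\int d^6x\left[\frac12(\pa j)^2+\frac{a+4}6j^3\right],\qquad
j=e^{2\sigma}J=-\frac{\Box\phi}{2\phi},\qquad\phi=e^{2\sigma}.
\]
The same action follows on eliminating the multiplier $\chi$ from
\[
{\cal L}=\pa\phi\cdot\pa\chi+\tfrac12(\pa\psi)^2+g_1\psi\phi\chi+\tfrac16g_2\psi^3,
\]
if $K=4(4\pi)^3/g_1^2$ and $a=-4-2x$, with $x=g_2/g_1$. This Lagrangian has the
Feynman rules of the cubic $O(N)$ model at $N=2$, whose one-loop beta functions are
\cite{FGK}
\[
\dot g_1=\frac{g_1\left[(N-8)g_1^2-12g_1g_2+g_2^2\right]}{12(4\pi)^3},\qquad
\dot g_2=\frac{-4Ng_1^3+Ng_1^2g_2-3g_2^3}{4(4\pi)^3}.
\]
It predicts that $c=16$ is preserved by the flow, and that
\begin{equation}
\dot K=4+8x-\tfrac23x^2,\qquad K\dot x=-8+4x+4x^2-\tfrac{10}3x^3 .
\label{check}
\end{equation}
On this line \req{B} gives $B_3=0$, $B_1=960(\frac23x^2-8x-4)$ and
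$B_2=320(-8x^3+28x^2-32x-40)$. Eqs.~\req{beta} then reproduce \req{check} exactly.

\medskip

\ni\ul{Infrared stability of the free theory.}
The flow \req{beta} has no linear term at the origin. Stability is thus decided by
the quadratic part $Q$ of its right-hand side,
\begin{equation}
\begin{aligned}
Q_a&=-8960a^2-480ac+136c^2+80z(8a+c),\\
Q_c&=-2560a^2-5760ac-736c^2-80z(8a+c),\\
Q_z&=7680a^2+15360ac+2640c^2 .
\end{aligned}
\end{equation}
For the vector ${\bf e}=(-3,10,-38)$, substitution gives
\begin{equation}
Q({\bf e})=3360\,{\bf e},\qquad
\frac{Q'({\bf e})}{3360}=\frac13\begin{pmatrix}22&1&-1\\-16&5&1\\96&6&0\end{pmatrix}.
\label{ray}
\end{equation}
The eigenvalues of $Q'({\bf e})/3360$ are $2,2,5$. One eigenvalue $2$ belongs to
${\bf e}$, by homogeneity. The map ${\cal N}$ induced on
$\mathbb R^3/\mathbb R{\bf e}$ therefore has eigenvalues $2$ and $5$.

Write $(a,c,z)=\frac{2A}7h\,({\bf e}+{\bf y})$, with ${\bf y}$ in a fixed plane
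complementary to ${\bf e}$, and define a new time by $ds=-h\,dt$. Eqs.~\req{beta}
become
\begin{equation}
\frac{dh}{ds}=-h\left[1+O(|h|+|{\bf y}|)\right],\qquad
\frac{d{\bf y}}{ds}=-({\cal N}-1){\bf y}+O(|h|+|{\bf y}|^2).
\label{blow}
\end{equation}
This system is smooth at $h=0$, ${\bf y}=0$. Its linearization there is block
triangular, with eigenvalues $-1,-1,-4$. All solutions that start nearby thus decay
exponentially in $s$, and $h$ keeps its sign. For $h>0$ the first equation shows
that $he^s$ has a positive limit, so $-t$ grows as $e^s$. Consequently
${\bf y}=O(|t|^{-\delta})$ and $d(1/h)/d|t|=1+O(|t|^{-\delta})$ for some
$0<\delta<1$. We have proved our main result.

\smallskip
{\it For every $A\neq0$ there is an $\epsilon>0$ such that all one-loop
trajectories starting in the open cone $0<h<\epsilon$, $|{\bf y}|<\epsilon$ reach
the free theory as $t\to-\infty$, with}
\begin{equation}
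(a,c,z)=\frac{2A}{7|t|}\,(-3,10,-38)+O(|t|^{-1-\delta}).
\label{asym}
\end{equation}
Equivalently, the dimensionless part of $(4\pi)^3S$ behaves as
\begin{equation}
AS_0+\frac{A^2}{168\,|\ln\mu|}\int d^6x\sqrt g
\left[19(\nabla J)^2+18J^3+64Js_2\right]+\dots,
\end{equation}
whatever the initial point in the cone. For $h<0$ the same equations \req{blow}
show that the opposite cone reaches the free theory in the ultraviolet, and leaves
it in the infrared. A restriction on the couplings is therefore unavoidable, like
the choice of sign in $D=4$.

\medskip

\ni\ul{Higher loops.}
Graphs with two vertices and several loops also contribute at second order in
$(a,c,z)$, so they must be controlled. Expand around $AS_0$, with the three
covariant six-derivative densities as vertices. The propagator is
$-A^{-1}\ln|x-y|$, and the vertices contain only derivatives of $\sigma$.
Self-contractions are then pure power divergences, and no linear term arises at any
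loop order.

A graph with $n$ lines between the vertices at $x$ and $y$ is a sum of homogeneous
functions of $x-y$, multiplied by background fields. Its integral over $y$ has at
most a single logarithm. The coefficient of this logarithm is the angular integral
of the term of degree $-6$, and it does not depend on the shape of the cutoff.

Under a conformal transformation of flat space, the propagator changes by a
function of $x$ plus a function of $y$. Both are removed by the derivatives at the
vertices. The coefficient of the logarithm is thus a covariant density under these
transformations, polynomial in the derivatives of $\sigma$. A special conformal
transformation sets $\pa\sigma(x)=0$, and the higher derivatives of $\sigma$ at $x$
can then be expressed through $P$ and its covariant derivatives. So the coefficient
is a curvature invariant. At second order, to all loops, the flow therefore closes
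on $(a,c,z)$ and leaves $A$ fixed.

The graph with $n=1$ is finite. Those with $2\le n\le6$ contribute to the flow with
a factor $A^{1-n}$. The exact quadratic part is hence a finite sum,
\[
\frac1{960A}\left(Q+A^{-1}Q^{(2)}+\dots+A^{-4}Q^{(5)}\right),
\]
with $Q^{(L)}$ independent of $A$. Since $Q'({\bf e})-3360$ is invertible, the
implicit function theorem continues the solution of the first equation in
\req{ray} to large $|A|$. The eigenvalues of ${\cal N}$ become $2+O(1/A)$ and
$5+O(1/A)$, and still exceed $1$. Terms of third and higher order in the couplings
enter only the $O(|h|)$ remainders in \req{blow}.

\smallskip
{\it For sufficiently large $|A|$ the attractive cone persists when all loop orders
are included in the quadratic terms, whatever the higher terms of the three beta
functions are. The coefficients in \req{asym} change by a relative amount
$O(1/A)$.}

\medskip

\ni\ul{Interacting fixed points.}
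Since $A\ne0$ means $z\ne-48$, the fixed points of \req{beta} are the solutions of
$B_1=B_2=B_3=0$. If $c=0$, then $a=0$ and $z$ is arbitrary. This is a line through
the free theory. If $c\ne0$, put $q=8a/c$. Then $B_1=0$ reads $q^2+16q+22=0$, the
equation $B_2=0$ reduces to $c=16(5q+8)/(13q+20)$, and $B_3=0$ is linear in $z$.
There are exactly two such points:
\begin{equation}
a=-8+\frac{10r}{21},\qquad c=16+\frac{32r}{21},\qquad
z=-\frac{368}{21}-\frac{32r}{35},\qquad r=\pm\sqrt{42}.
\label{fp}
\end{equation}
At both of them $A/K=2(100-3r)/315$ is positive. The Jacobian of the right-hand
side of \req{beta} is $\frac{256}{21}{\cal M}$, where
\[
{\cal M}=\begin{pmatrix}632r-3010&71r-210&35r-315\\
1120-32r&1785-311r&315-35r\\4384+1408r&860r-3008&0\end{pmatrix}.
\]
The elementary symmetric functions of its eigenvalues are
\[
m_1=321r-1225,\quad m_2=210(9009r-56069),\quad
m_3=-29400(9-r)(100-3r)(357-44r).
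\]
For both signs of $r$ we have $m_3<0$. So one eigenvalue is negative and the other
two have a positive product. If their sum were not positive, we would have $m_1<0$
and $m_2>0$. But $m_1>0$ for $r>0$, and $m_2<0$ for $r<0$. These two eigenvalues
therefore have positive real parts.

Among the dimensionless couplings, each point \req{fp} thus has one infrared
unstable direction for $A>0$, and two for $A<0$. Both points are weakly coupled at
large $|A|$. As $m_3\neq0$, corrections to \req{beta} of relative order $1/A$ can
only displace them.

\medskip

\ni\ul{Anomalous scaling dimension.}
At the free point, with $f_1=f_2=0$, we may follow \cite{AM,OR} and use the
interactions $\lambda e^{6\alpha\sigma}$ and
$\gamma e^{4\alpha\sigma}(\pa\sigma)^2$. The degree of divergence is
$6-6V_\lambda-4V_\gamma$ \cite{OR}, where $V_\lambda$ and $V_\gamma$ count the
vertices. Only self-contractions diverge, and only those within the exponential are
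logarithmic. They sum to $e^{p\sigma}=(\Lambda/\mu)^{p^2/2A}:\!e^{p\sigma}\!:$,
which gives the known dimension $p-p^2/2A$ \cite{LO}. With the overall sign used in
\cite{OR}, we have to all orders
\begin{equation}
\beta_\lambda=\Big(6-6\alpha+\frac{18\alpha^2}A\Big)\lambda,\qquad
\beta_\gamma=\Big(4-4\alpha+\frac{8\alpha^2}A\Big)\gamma .
\end{equation}
The first equation is that of \cite{OR} if $A=2(4\pi)^3\tau^2$. The second corrects
it. The two quantum terms must be in the ratio $6^2:4^2=9:4$, in any normalization,
whereas the ratio printed there is $9:(-8)$. The solution of $\beta_\gamma=0$ with
the classical limit $\alpha=1$ is
\begin{equation}
\alpha=\frac A4\left(1-\sqrt{1-\frac8A}\,\right).
\end{equation}
At this value $\beta_\lambda=6\alpha^2\lambda/A$. The observation of \cite{OR} that
a fixed point with a common $\alpha$ requires $\lambda=0$ remains true.

\medskip

\ni\ul{Cosmological constant.}
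We can now ask whether the flow actually approaches $\lambda=0$. The combination
$\omega=\lambda^2/\gamma^3$ is dimensionless and invariant under constant shifts of
$\sigma$. It is proportional to the square of the cosmological constant in Planck
units. The condition $f_1=f_2=0$ is preserved by \req{betarel}, and it implies
\begin{equation}
K\dot\omega=-(12+6a+c)\,\omega .
\end{equation}
This gives the exponent of $\omega$ at every fixed point. On the trajectories
\req{asym}, $1/K=1/A-19/(84|t|)$ and $(6a+c)/K=-16/(7|t|)$, up to integrable terms.
Hence
\begin{equation}
\omega\sim{\rm const}\cdot\mu^{-12/A}\,|\ln\mu|^{-5},\qquad\mu\to0 .
\label{screen}
\end{equation}
For $A<0$ the cosmological constant is screened without any tuning of $\lambda$.
For $A>0$ it is not.

Four-derivative terms change the answer. Let $A<0$, and write
$(f_1,f_2)^T=\exp(-\int2\,dt/K)\,{\bf f}$. On the trajectories \req{asym},
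\[
\frac{d{\bf f}}{d\ln|t|}=-\frac27\left[
\begin{pmatrix}13/3&-35/24\\-56/3&5/6\end{pmatrix}+O(|t|^{-\delta})\right]{\bf f}.
\]
The matrix has the distinct real eigenvalues $(31\pm7\sqrt{89})/12$, and the
remainder is integrable in $\ln|t|$. By Levinson's theorem \cite{CL}, such a system
has a basis of solutions asymptotic to the eigensolutions of the constant system.
Except on one line of initial values of $(f_1,f_2)$, the lower eigenvalue
dominates, and $f_2/f_1\to\frac25(3+\sqrt{89})$.

For $\hat\gamma=\gamma/f_1^2$ and $\hat\lambda=\lambda/f_1^3$,
eqs.~\req{betarel} then read
\[
\frac{d\hat\gamma}{dt}=-\frac4A\hat\gamma+\frac{2(\sqrt{89}-2)}{3A^2},\qquad
\frac{d\hat\lambda}{dt}=-\frac{12}A\hat\lambda+\frac{4\hat\gamma}{A^2}-\frac4{3A^3},
\]
up to corrections to the coefficients that vanish as $t\to-\infty$. For $A<0$ both
equations are contracting towards the infrared. So
$\hat\gamma\to(\sqrt{89}-2)/6A$ and $\hat\lambda\to(\sqrt{89}-4)/18A^2$, and at one
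loop
\begin{equation}
\lim_{\mu\to0}\frac{\lambda^2}{\gamma^3}
=\frac{2\,(\sqrt{89}-4)^2}{3\,(\sqrt{89}-2)^3}\,\frac1A\approx\frac{0.048}{A}.
\label{univ}
\end{equation}
The limit does not depend on the initial couplings. It has $\gamma<0$, which
corresponds to a positive Newton constant. It is small for a large number of matter
fields, but it is not zero.

\medskip

To summarize, the dimensionless interactions omitted in \cite{OR} do vanish in the
infrared on an open set of couplings, at the universal rate \req{asym}. On this set
and for $A<0$, the running cosmological constant obeys \req{screen} without
four-derivative terms, and generically \req{univ} with them. The conformal sector
also has the two interacting fixed points \req{fp}.

Some limitations should be kept in mind. We have not determined the whole basin of
attraction, nor what becomes of the line $a=c=0$ beyond one loop. We proved that
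renormalization preserves the form \req{S} at one loop, and for the dimensionless
couplings to all loops at second order. Beyond these orders it is the usual
assumption that the subtractions respect the symmetry. Finally, as in \cite{AM,OR},
the running is defined in a mass-independent scheme. It describes correlation
functions at momenta large compared with the scales set by $f_1$, $f_2$, $\gamma$
and $\lambda$. The effect of spin-2 fluctuations on the attractive cone remains an
open question.

\begin{thebibliography}{99}

\bibitem{P} A.M. Polyakov, Phys. Lett. {\bf B103} (1981) 207.

\bibitem{R} R.J. Riegert, Phys. Lett. {\bf B134} (1984) 56;
E.S. Fradkin and A.A. Tseytlin, Phys. Lett. {\bf B134} (1984) 187.

\bibitem{AM} I. Antoniadis and E. Mottola, Phys. Rev. {\bf D45} (1992) 2013.

\bibitem{ABHT} M. Anderson, S. Bateman, F. Herzog and N. Turok, {\it On divergences
in a four-derivative scalar field theory}, arXiv:2608.12210.

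\bibitem{OR} S.D. Odintsov and A. Romeo, {\it Conformal sector in $D=6$ quantum
gravity}, hep-th/9410191.

\bibitem{BFT} F. Bastianelli, S. Frolov and A.A. Tseytlin, JHEP {\bf 02} (2000) 013,
hep-th/0001041.

\bibitem{H} K. Hamada, {\it Integrability and scheme independence of
even-dimensional quantum geometry effective action}, hep-th/0012053.

\bibitem{FS} F.M. Ferreira and I.L. Shapiro, {\it Integration of trace anomaly in
6D}, arXiv:1702.06892.

\bibitem{E} H. Elvang, D.Z. Freedman, L.-Y. Hung, M. Kiermaier, R.C. Myers and
S. Theisen, JHEP {\bf 10} (2012) 011, arXiv:1205.3994.

\bibitem{LO} T. Levy and Y. Oz, {\it Liouville conformal field theories in higher
dimensions}, arXiv:1804.02283.

\bibitem{DHKS} L. Dello Schiavo, R. Herry, E. Kopfer and K.-T. Sturm,
{\it Conformally invariant random fields, quantum Liouville measures, and random
Paneitz operators on Riemannian manifolds of even dimension}, arXiv:2105.13925.

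\bibitem{K} B. Knorr, {\it One-loop renormalisation of cubic gravity in six
dimensions}, arXiv:2109.09857.

\bibitem{V} J.A. Viaclovsky, Duke Math. J. {\bf 101} (2000) 283.

\bibitem{CD} A. Cappelli and G. D'Appollonio, Phys. Lett. {\bf B487} (2000) 87.

\bibitem{CT} L. Casarin and A.A. Tseytlin, arXiv:1907.02501; L. Casarin,
arXiv:2306.05944.

\bibitem{GJMS} C.R. Graham, R. Jenne, L.J. Mason and G.A.J. Sparling,
J. London Math. Soc. {\bf 46} (1992) 557.

\bibitem{FGK} L. Fei, S. Giombi and I.R. Klebanov, Phys. Rev. {\bf D90} (2014)
025018, arXiv:1404.1094.

\bibitem{CL} E.A. Coddington and N. Levinson, {\it Theory of Ordinary Differential
Equations} (McGraw-Hill, 1955), ch.~3, sect.~8.

\end{thebibliography}

\end{document}
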